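\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[left=30mm,top=40mm,right=30mm,bottom=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\KK}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\GA}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\GM}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\RT}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\spec}{\operatorname{Spec}}
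\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Varieties with the automorphism group of their normalization]{On affine varieties having the same \\ automorphism group as their normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it Key words}: automorphism groups, non-normal varieties, affine toric varieties, spherical varieties, Demazure roots.}

\begin{abstract}
We classify the irreducible affine varieties whose automorphism group is abstractly isomorphic to that of $X$, when $X$ is a singular normal affine toric surface, a terminal cyclic quotient threefold, or an isolated cyclic quotient singularity of any dimension satisfying an explicit condition on its weights. Here the base field is uncountable. For surfaces, Demazure roots and lattice symmetries decide the question. In every higher dimension they do not, and we find the missing condition. We also extend the existence theorem of D\'iaz and Liendo beyond toric varieties. A normal affine variety having only constant invariants under a reductive group, for instance a spherical variety, is the normalization of a non-normal variety with the same automorphisms if and only if it is not a torus and one of its points is fixed by all additive group actions.
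\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\KK$ is an algebraically closed field of characteristic zero, $\GA$ and $\GM$ are its additive and multiplicative groups, and varieties are irreducible. If $X$ is the normalization of an affine variety $Y$, then every automorphism of $Y$ lifts to $X$. We call $Y$ a \emph{twin} of $X$ if, conversely, every automorphism of $X$ descends to $Y$, so that $\Aut(Y)=\Aut(X)$.

Over an uncountable field, a normal affine toric variety other than a torus is determined among normal affine varieties by its automorphism group \cite{LRU,RvS}. Twins show that normality matters. Regeta found all affine varieties whose automorphism group is isomorphic, as an ind-group, to that of a Veronese cone \cite{Reg}. D\'iaz and Liendo proved that a normal affine toric surface has a non-normal twin exactly when it is none of $\GM^2$, $\GM\times\AF^1$ and $\AF^2$ \cite[Theorem~4.5]{DL}. With Regeta, they then treated toric varieties of all dimensions, where the exceptions are the tori and the products with $\AF^1$. They also showed that these products are determined by their abstract automorphism group \cite[Theorem~A]{DLR}. Two questions remain. What replaces this criterion beyond toric varieties? And when a toric variety is not determined by its automorphism group, which varieties share that group? To our knowledge, the second question had been answered only for the cones in \cite{Reg}.

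We answer the first question for every normal affine variety $X$ with an action of a reductive group $G$ such that $\KK[X]^G=\KK$. This class contains all affine spherical varieties and all normal affine cones. Such an $X$ has a non-normal twin if and only if it is not a torus and has a point fixed by every $\GA$-action, see Theorem~\ref{thm:existence}.

Our main result concerns the second question, with $\KK$ uncountable. Let $X=\frac1d(a_1,\dots,a_n)$ be an isolated cyclic quotient singularity. It is the toric variety of the monoid $P$ of all $m\in\ZZ_{\geq0}^n$ with $\sum a_im_i\equiv0 \pmod d$. For $n=2$ these are all the singular normal affine toric surfaces. We show that the affine varieties with automorphism group abstractly isomorphic to $\Aut(X)$ are then exactly the toric surfaces of the cofinite submonoids $S\subset P$ that have all the Demazure roots and all the symmetries of $P$. For $n\geq3$ a new condition appears:
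$$s+m\in S\quad\text{for all } s\in S,\ m\in P \text{ with } s\notin\QQ\cdot\big(m+(1,\dots,1)\big).$$
With this condition added, we obtain a complete classification whenever some non-empty proper subfamily of the weights adds up, modulo $d$, to zero or to one of the remaining weights, see Theorem~\ref{thm:main} and Lemma~\ref{lem:dagger}. This covers the terminal threefolds $\frac1d(1,-1,a)$, and all weights once $2n$ exceeds the number of units modulo $d$. In every dimension $n\geq 3$ there are monoids with the roots and the symmetries of $P$ that violate the new condition, see Example~\ref{ex:counter}.

For an arbitrary normal affine toric variety $X$ without torus factor, we prove that the varieties with the same automorphism ind-group are exactly the twins of $X$. We also list all seminormal varieties with the same abstract automorphism group, see Theorems~\ref{thm:toric} and~\ref{thm:seminormal}. We do not obtain a combinatorial list of all twins of every toric variety. For an isolated cyclic quotient with arbitrary weights, the only point left undecided is whether the condition displayed above is necessary for finitely many explicit values of $m$.

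\medskip

Section~\ref{sec1} fixes notation and states the results that we quote. The existence criterion is proved in Section~\ref{sec2}. Section~\ref{sec3} deals with toric varieties in general, and Section~\ref{sec4} contains the classification for cyclic quotients.

\section{Preliminaries}\label{sec1}

We identify $\Aut(Y)$ with the automorphism group of the algebra $\KK[Y]$, and $\GA$-actions with locally nilpotent derivations. We refer to \cite{Fre} for these derivations, to \cite{FK} for ind-groups and to \cite{PV} for invariant theory.

\subsection{Twins}

Let $X$ be the normalization of an affine variety $Y$. Lifting gives a closed immersion of ind-groups $\Aut(Y)\subset\Aut(X)$ \cite[Proposition~12.1.1]{FK}. Hence a twin of $X$ has the same automorphism ind-group as $X$. The twins of $X$ are the spectra of the $\Aut(X)$-stable subalgebras $A\subset\KK[X]$ such that this extension is finite and birational. Such an $A$ is finitely generated by the Artin--Tate lemma. The \emph{conductor locus} of $A$ is the zero set in $X$ of the ideal $\{f\mid f\KK[X]\subset A\}$. It is a proper closed subset, and it is empty if and only if $A=\KK[X]$.

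\begin{remark}\label{rem:distinct}
An isomorphism between two subalgebras with normalization $\KK[X]$ extends to an automorphism of $\KK[X]$. So if one of them defines a twin, they are equal.
\end{remark}

\subsection{Paths of automorphisms}

A \emph{path} on an affine variety $Y$ is a $\KK[t]$-automorphism $\varphi_t$ of $\KK[Y][t]$ with $\varphi_0=\id$. Its \emph{velocity} is the derivation $\frac{d}{dt}\varphi_t|_{t=0}$. We let $\fg(Y)\subset\Der(\KK[Y])$ be the span of all velocities. Paths are the morphisms $\AF^1\to\Aut(Y)$ sending $0$ to $\id$, and the tangent space of $\Aut(Y)$ at $\id$ embeds in $\Der(\KK[Y])$ \cite[Sections~5 and~7]{FK}. Hence an isomorphism of ind-groups $\Aut(X)\to\Aut(Y)$ induces a linear isomorphism $\fg(X)\to\fg(Y)$ compatible with conjugation.

A linear subspace of $\KK[Y]$ preserved by all members of a path is preserved by its velocity. We need the following converse.

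\begin{lemma}\label{lem:path}
Let $\varphi_t$ be a path and, for $a\in\KK$, let $\xi_a$ be the velocity of the path $\varphi_{a+t}\varphi_a^{-1}$. If a linear subspace $A\subset\KK[Y]$ is preserved by every $\xi_a$, then $\varphi_a(A)\subset A$ for every $a$.
\end{lemma}

\begin{proof}
Write $\xi_t=(\frac{d}{dt}\varphi_t)\varphi_t^{-1}=\sum_it^i\xi^{(i)}$, the sum being finite on each function. Each $\xi^{(i)}$ preserves $A$, since $\KK$ is infinite. Let $f\in A$ and $\varphi_t(f)=\sum_j t^jf_j$. Then $f_0=f$ and $(j+1)f_{j+1}=\sum_{i\leq j}\xi^{(i)}(f_{j-i})$. By induction, all $f_j$ lie in $A$.
\end{proof}

\subsection{Affine toric varieties}\label{sec:toric}

Let $X$ be a normal affine toric variety of positive dimension without torus factor, with character lattice $M$. Evaluation on the primitive vectors of the $r$ rays of its cone embeds $M$ in $\ZZ^r$. We write $\ep_1,\dots,\ep_r$ for the standard basis of $\ZZ^r$. Then $X=\spec\KK[P]$, where $P=M\cap\ZZ_{\geq0}^r$. The Cox ring $R=\KK[x_1,\dots,x_r]$ is graded by $K=\ZZ^r/M$, and $\KK[P]$ is its component of degree zero \cite[Chapter~5]{CLS}. An automorphism or a derivation of $R$ is \emph{graded} if it preserves each component $R_\kappa$, $\kappa\in K$. By \cite[Theorem~5.1]{AG}, every automorphism of $\KK[P]$ extends to an automorphism of $R$ that maps each $R_\kappa$ onto $R_{\iota(\kappa)}$, for some $\iota\in\Aut(K)$.

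An element $\lambda$ of the torus $T=\operatorname{Hom}(M,\KK^*)$ acts by $x^m\mapsto\lambda(m)x^m$. We let $W\subset\Aut(X)$ be the group of permutations of the coordinates that preserve $M$. It is the automorphism group of the monoid $P$. The Demazure roots are the elements of the sets
$$\RT_i=\{\alpha\in M\mid \alpha_i=-1\text{ and }\alpha_j\geq0\text{ for all }j\neq i\}.$$
Put $\theta_i=x_i\,\partial/\partial x_i$. A root $\alpha\in\RT_i$ gives the locally nilpotent derivation $\partial_\alpha=x^\alpha\theta_i$ and the \emph{root subgroup} $\exp(\KK\partial_\alpha)$.

A submonoid $S\subset P$ is \emph{full} if it generates the group $M$ and has saturation $P$. This means that $X$ is the normalization of $X_S=\spec\KK[S]$.

\begin{definition}
A subset $S\subset P$ is \emph{root-stable} if $s+\alpha\in S$ whenever $s\in S$, $\alpha\in\RT_i$ and $s_i>0$. A submonoid is \emph{admissible} if it is full, root-stable and $W$-stable.
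\end{definition}

A full submonoid $S$ is root-stable if and only if it has the same roots as $P$ in the sense of \cite[Definition~3.1]{DL}. Equivalently, all root subgroups preserve $\KK[S]$.

\subsection{Abstract isomorphisms}

The next theorem combines results of Regeta and van Santen \cite{RvS} with a lemma of D\'iaz, Liendo and Regeta, see \cite[Section~1.3 and Lemma~2.3]{DLR}. An automorphism is \emph{unipotent} if it is the exponential of a locally nilpotent derivation.

\begin{theorem}\label{thm:quoted}
Let $\KK$ be uncountable, let $X$ be as in Section~\ref{sec:toric}, and let $Y$ be an affine variety with $\Aut(Y)\simeq\Aut(X)$ as abstract groups. Then $Y\simeq X_S$ for a full root-stable submonoid $S\subset P$. Moreover, there is a group isomorphism $\Phi\colon\Aut(X)\to\Aut(X_S)$ that is the identity on $T$ and sends unipotent elements to unipotent elements.
\end{theorem}

The map $\Phi$ is the given isomorphism twisted by a field automorphism of $\KK$. If we start from an isomorphism of ind-groups, this field automorphism acts algebraically on $T$ and is therefore trivial. In that case $\Phi$ is an isomorphism of ind-groups.

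\section{Existence of non-normal twins}\label{sec2}

In this section $X$ need not be toric. We write $B=\KK[X]$ and prove the following criterion.

\begin{theorem}\label{thm:existence}
Let $X$ be a normal affine variety with an action of a reductive group $G$ such that $B^G=\KK$. Then $X$ has a non-normal twin if and only if $X$ is not isomorphic to a torus and some point of $X$ is fixed by every $\GA$-action on $X$. In that case $X$ has infinitely many pairwise non-isomorphic twins.
\end{theorem}

A point counts here as a torus. Our first lemma holds for any normal affine variety.

\begin{lemma}\label{lem:cylinder}
Let $\partial$ be a locally nilpotent derivation of $B$, let $h\in\partial(B)\cap\ker\partial$, and let $p\in X$ satisfy $h(p)\neq0$. Then $p$ lies outside the conductor locus of every twin.
\end{lemma}

\begin{proof}
Let $\eta\colon X\to Y=\spec A$ be the normalization of a twin, and put $q=\eta(p)$ and $C=\ker\partial$. For every $c\in C$ the derivation $c\partial$ is locally nilpotent, so it preserves $A$. In particular $\GA$ acts on $Y$ and $\eta$ is equivariant.

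Write $h=\partial(g)$. By the slice theorem, $B_h=C_h[g]$ is a polynomial ring over $C_h$. So the fiber through $p$ of $\spec B_h\to\spec C_h$ is a reduced affine line $\ell$, namely the orbit of $p$. As $\eta$ is finite, $q$ is not a fixed point. Its stabilizer is therefore trivial, and $\eta|_\ell$ is an immersion.

Since $q$ is not fixed, some $a\in\partial(A)$ satisfies $a(q)\neq0$. We have $Ca\subset A$, hence $C\subset\mathcal O_{Y,q}$. Since $h(q)=h(p)\neq0$, we even have $C_h\subset\mathcal O_{Y,q}$. Thus the scheme-theoretic fiber $\eta^{-1}(q)$ is a subscheme of $\ell$, and so it is a single reduced point. By Nakayama's lemma, $\eta$ is an isomorphism over a neighborhood of $q$.
\end{proof}

Let now $X$ and $G$ be as in the theorem. The invariants of the neutral component of $G$ form a domain integral over $\KK$, so we may assume that $G$ is connected. Since $B^G=\KK$, the isotypic components of $B$ are finite-dimensional and $X$ has a unique closed orbit $O$. Let $I$ be the ideal of $O$, and let $Z$ be the closure of $\Aut(X)\cdot O$. Every non-empty closed $\Aut(X)$-stable subset of $X$ contains $O$, hence contains $Z$.

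\begin{lemma}\label{lem:dichotomy}
At least one of the following holds.
\begin{enumerate}[$(a)$]
\item There are a locally nilpotent derivation $\partial$ of $B$ and an element $h\in\partial(B)\cap\ker\partial$ with $h|_Z\neq0$.
\item The variety $O$ is a torus, $Z=O$, and $B=U\oplus I$, where $U$ is the span of the units of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $[G,G]$ acts non-trivially on $Z$. Then so does the image of some homomorphism $\SL_2\to G$. By complete reducibility, $B$ has a non-trivial simple $\SL_2$-submodule that injects into $\KK[Z]$. Its highest weight vector lies in both the image and the kernel of the raising operator. This gives $(a)$.

Suppose from now on that $[G,G]$ acts trivially on $Z$. Then $O$ is a torus, $\KK[Z]$ and $\KK[O]$ are spanned by $G$-semi-invariants, and these lift to semi-invariants in $B$. Let $f\in B\setminus I$ be a semi-invariant. Lift $1/f|_O$ to a semi-invariant $f'$. Then $ff'$ is invariant, so $ff'=1$. Thus $f$ is a unit, and it spans the space of semi-invariants of its weight. Conversely, all units are semi-invariants by Rosenlicht's theorem. Hence $U\to\KK[O]$ is bijective, and $(b)$ holds if $Z=O$.

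Suppose finally that $\varphi(O)\neq O$ for some $\varphi\in\Aut(X)$. The only closed orbit of $\varphi G\varphi^{-1}$ is $\varphi(O)$, so this connected group preserves $Z$ but not $O$. Its Lie algebra gives a derivation $\xi$ preserving the ideal of $Z$ but not $I$. As $I$ is spanned by the ideal of $Z$ together with semi-invariants, there is a semi-invariant $v\in I$ with $\xi(v)\notin I$.

The image of the $G$-equivariant evaluation map $\Der(B)\otimes\KK v\to B$ is a $G$-stable ideal not contained in $I$. It is therefore $B$. By complete reducibility, there is a derivation $\partial$ such that $\partial(v)=1$ and $\partial\otimes v$ is invariant. Then the operators $v^j\partial^j$ commute with $G$. So for an isotypic component $V$ of $B$ we have $v^j\partial^j(V)\subset V\cap I^j$. This space vanishes for large $j$, because $V$ is finite-dimensional and $\bigcap_jI^j=0$. Hence $\partial$ is locally nilpotent, and $(a)$ holds with $h=1$.
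\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
The conductor locus of a twin and the common fixed locus of all $\GA$-actions are closed and $\Aut(X)$-stable. In case $(a)$ neither contains $Z$: for the first this is Lemma~\ref{lem:cylinder}, and $h$ vanishes on the second. So both are empty, and both conditions of the theorem fail.

Assume $(b)$. If $X=O$, then $X$ is a torus. Being homogeneous, it has no non-normal twin. If $X\neq O$, then $U\neq B$, so $X$ is not a torus. Every $\GA$-action preserves the torus $O$ and hence fixes it pointwise. The subalgebras $A_j=U\oplus I^j$, $j\geq1$, are $\Aut(X)$-stable and pairwise distinct. Each contains a non-zero ideal of $B$. Moreover $B$ is generated over $A_j$ by finitely many elements of $I$, whose $j$th powers lie in $A_j$. So the $A_j$ define twins, non-normal for $j\geq2$. They are pairwise non-isomorphic by Remark~\ref{rem:distinct}.
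\end{proof}

If $G$ is a torus, the proof of Lemma~\ref{lem:dichotomy} gives $h=1$ in case $(a)$, so that $X\simeq\AF^1\times X'$. We thus recover the toric existence criteria of \cite{DL,DLR}. The algebras $A_j$ generalize those of \cite{Reg,DL}. The next examples show that the toric form of the criterion fails for spherical varieties, and that the hypothesis on invariants is needed.

\begin{example}
Let $X$ be the product of $Q=\SL_2/\GM$ with a singular normal affine toric surface. It is spherical and has a $\GA$-action without fixed points, so it has no non-normal twin. Yet $X$ has no factor $\AF^1$. Otherwise its singular locus $Q$ would be the product of $\AF^1$ and a smooth rational affine curve, whereas $\operatorname{Pic}(Q)\neq0$.
\end{example}

\begin{example}
On the surface $X=\{x^2y=z^2-1\}$, the $\GA$-action given by $\partial=x^2\partial_z+2z\partial_y$ has no fixed point. By \cite{ML}, the group $\Aut(X)$ is generated by the maps $\exp(f(x)\partial)$ and $(x,y,z)\mapsto(cx,c^{-2}y,\pm z)$. They preserve the curve $\{x=0\}$ and commute on it with $(y,z)\mapsto(-y,-z)$. The functions whose restriction to this curve is invariant under this involution therefore define a non-normal twin.
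\end{example}

\section{Twins of affine toric varieties}\label{sec3}

In this section $X=\spec\KK[P]$ is as in Section~\ref{sec:toric}. We say that an automorphism $\psi$ of $R$ is \emph{tangent to the identity} if no $\psi(x_i)-x_i$ has a constant or linear term. If $\psi$ is also graded, then
\begin{equation}\label{eq:scaling}
\psi_t(x_i)=t^{-1}\psi(x_i)(tx_1,\dots,tx_r)
\end{equation}
is a path of graded automorphisms of Jacobian determinant $1$, and $\psi_1=\psi$.

The following lemma is essentially known. Compare \cite{Kik} for the first assertion and \cite[Theorem~4.2]{AZ} for the second.

\begin{lemma}\label{lem:generators}
The group $\Aut(X)$ is generated by $W$, $T$, the root subgroups and the restrictions of graded automorphisms of $R$ tangent to the identity. If $\dim X=2$, the last generators can be omitted.
\end{lemma}

\begin{proof}
Let $\varphi$ be an automorphism of $R$ with $\varphi(R_\kappa)=R_{\iota(\kappa)}$. If $\varphi(x_i)$ has a constant term, then $\deg x_i=0$, so the translations in $x_i$ form a root subgroup. We may thus assume that there are no constant terms. Let $V_\kappa$ be the span of the variables of degree $\kappa$. The linear part $\varphi'$ of $\varphi$ maps $V_\kappa$ onto $V_{\iota(\kappa)}$. Choose a permutation $\pi$ of the variables that does the same. Then $\pi\in W$, and $\pi^{-1}\varphi'$ lies in $\prod_\kappa\GL(V_\kappa)$, which is generated by diagonal maps and root subgroups. Finally, $\varphi'^{-1}\varphi$ is graded and tangent to the identity.

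If $\dim X=2$, then $r=2$. Let $(f,g)$ be a graded automorphism that is not affine. By the Jung--van der Kulk theorem, up to exchanging the indices, the leading form of $f$ is that of $cg^j$ for some $c\in\KK^*$ and $j\geq1$. Then $x_1$ and $x_2^j$ have the same degree in $K$, so $(-1,j)$ is a root. Composing with an element of its root subgroup replaces $f$ by $f-cg^j$. We conclude by induction on the total degree.
\end{proof}

\begin{theorem}\label{thm:toric}
The twins of $X$ are the varieties $X_S$ such that $S$ is full and $W$-stable and $\fg(X)$ preserves $\KK[S]$. These monoids are admissible. If $\KK$ is uncountable and $Y$ is an affine variety, then moreover:
\begin{enumerate}[$(i)$]
\item if $\Aut(Y)\simeq\Aut(X)$ as abstract groups, the monoid in Theorem~\ref{thm:quoted} is admissible;
\item $\Aut(Y)\simeq\Aut(X)$ as ind-groups if and only if $Y$ is a twin of $X$.
\end{enumerate}
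\end{theorem}

\begin{proof}
The algebra of a twin is $T$-stable, so it equals $\KK[S]$ for a full submonoid $S$. It is preserved by $W$, by the root subgroups and by all velocities. Conversely, suppose that $\fg(X)$ preserves $\KK[S]$. By Lemma~\ref{lem:path}, so do the root subgroups and the members of the paths \eqref{eq:scaling}. If $S$ is also full and $W$-stable, then $X_S$ is a twin by Lemma~\ref{lem:generators}.

Let $S$ and $\Phi$ be as in Theorem~\ref{thm:quoted}, and let $\pi\in W$. The automorphism $\Phi(\pi)$ of $\KK[S]$ acts on $T$ by conjugation just as $\pi$ does. So it maps the weight space of $s\in S$ to that of $\pi(s)$, whence $\pi(s)\in S$. This proves $(i)$.

If $\Phi$ is an isomorphism of ind-groups, it induces a $T$-equivariant isomorphism $\fg(X)\to\fg(X_S)$. On the other hand $\fg(X_S)\subset\fg(X)$, because paths lift to the normalization. Both spaces are direct sums of weight spaces of dimension at most $\dim X$. Hence they coincide, and $\fg(X)$ preserves $\KK[S]$. Together with $(i)$, this shows that $X_S$ is a twin. The converse was noted in Section~\ref{sec1}.
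\end{proof}

This criterion involves $\fg(X)$, which we cannot compute in general. For seminormal varieties it can be avoided. Given a face $F$ of $P$, let $J(F)$ be the set of indices $j$ such that $m_j=0$ for all $m\in F$. The group generated by $F$ is $M_F=\{m\in M\mid m_j=0\text{ for }j\in J(F)\}$. We call $F$ \emph{fixed} if every root $\alpha$ has $\alpha_j>0$ for some $j\in J(F)$.

By \cite{RR}, see also \cite[Section~2]{BLR}, the full submonoids $S$ with $X_S$ seminormal correspond bijectively to the families of finite index subgroups $\Lambda_F\subset M_F$ such that $\Lambda_P=M$ and $\Lambda_{F'}\subset\Lambda_F$ for $F'\subset F$. Here $\Lambda_F$ is generated by $S\cap F$, and
\begin{equation}\label{eq:seminormal}
S=\{m\in P\mid m\in\Lambda_F\text{ for every face }F\text{ containing }m\}.
\end{equation}

\begin{theorem}\label{thm:seminormal}
Let $S$ be full, with $X_S$ seminormal. The following are equivalent.
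\begin{enumerate}[$(i)$]
\item The variety $X_S$ is a twin of $X$.
\item The monoid $S$ is admissible.
\item The monoid $S$ is $W$-stable and $\Lambda_F=M_F$ for every face $F$ that is not fixed.
\end{enumerate}
If $\KK$ is uncountable, these $X_S$ are all the seminormal affine varieties whose automorphism group is abstractly isomorphic to $\Aut(X)$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:toric} gives $(i)\Rightarrow(ii)$, and it reduces the last assertion to the equivalence.

Assume $(ii)$ and let $F$ be a face that is not fixed. Put $J=J(F)$. There is a root $\alpha\in\RT_i$ with $\alpha_j=0$ for all $j\in J\setminus\{i\}$. Choose $s\in S\cap F$ with $s_l>0$ for all $l\notin J$.

Suppose that $i\notin J$. Every $\gamma\in\RT_i\cap M_F$ lies in $\Lambda_F$, because $s+\gamma\in S\cap F$. In particular $\alpha\in\Lambda_F$. The element $q=s+s_i\alpha$ of $F$ has $q_i=0$ and $q_l>0$ for $l\notin J\cup\{i\}$. Given $v\in M_F$ with $v_i=0$, both $\alpha+Nq$ and $\alpha+Nq+v$ lie in $\RT_i\cap M_F$ for large $N$, so $v\in\Lambda_F$. These $v$ and $\alpha$ generate $M_F$.

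Suppose that $i\in J$. For large $N$, the element $p=Ns-\alpha$ lies in $P$ and has $p_i=1$. Choose $k\geq1$ with $kp\in S$. Given $v\in M_F$, we have $\gamma=\alpha+v+N's\in\RT_i$ for large $N'$. By root-stability,
$$(kN+N')s+v=kp+(k-1)\alpha+\gamma\in S\cap F,$$
so $v\in\Lambda_F$. This proves $(iii)$.

Assume $(iii)$. By Lemma~\ref{lem:generators}, it suffices to show that every graded automorphism $\varphi$ of $R$ preserves $\KK[S]$. Let $I_F=(x_j\mid j\in J(F))\subset R$. By \eqref{eq:seminormal}, an element of $\KK[P]$ lies in $\KK[S]$ if and only if, for every fixed face $F$, all exponents of its reduction modulo $I_F$ lie in $\Lambda_F$.

Let $F$ be fixed. A monomial $x^a$ of $\varphi(x_i)$ that is not divisible by $x_i$ gives a root $a-\ep_i$, so it lies in $I_F$. Hence $\varphi(x_i)\in(x_i)+I_F$ for all $i$, and likewise for $\varphi^{-1}$. Thus $\varphi$ induces an automorphism of the polynomial ring $R/I_F$ that sends each variable to a multiple of itself. The image of a variable is irreducible, so this automorphism is diagonal. It therefore preserves the condition on exponents.
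\end{proof}

For instance, let $M=\{m\in\ZZ^3\mid m_1+m_2+2m_3\equiv0 \pmod 4\}$. The face generated by $2\ep_3$ is fixed, so this threefold has infinitely many seminormal twins.

\section{Varieties with the automorphism group of a cyclic quotient}\label{sec4}

Let $n,d\geq2$ and let $a_1,\dots,a_n$ be integers prime to $d$. We write $X=\frac1d(a_1,\dots,a_n)$ for the quotient of $\AF^n$ by the $d$th roots of unity acting with these weights. In the notation of Section~\ref{sec:toric}, we have $r=n$ and
$$M=\{m\in\ZZ^n\mid a_1m_1+\dots+a_nm_n\equiv0 \pmod d\}.$$
The origin is the only singular point of $X$. Put $\one=(1,\dots,1)$. For $m\in P$, consider the following condition on a submonoid $S\subset P$:
\begin{equation}\tag{$*_m$}
s+m\in S\quad\text{for all } s\in S\setminus\QQ\cdot(m+\one).
\end{equation}
A \emph{boundary element} is an element of $P$ with at least one zero coordinate. We let $P^\dagger$ be the smallest root-stable subset of $P$ containing all sums of boundary elements. Our main result reads as follows.

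\begin{theorem}\label{thm:main}
Let $\KK$ be uncountable, let $X=\frac1d(a_1,\dots,a_n)$ and let $Y$ be an affine variety. If $n=2$ or $P^\dagger=P$, the following are equivalent.
\begin{enumerate}[$(i)$]
\item $\Aut(Y)\simeq\Aut(X)$ as abstract groups.
\item $\Aut(Y)\simeq\Aut(X)$ as ind-groups.
\item $Y$ is a twin of $X$.
\item $Y\simeq X_S$ for a root-stable and $W$-stable submonoid $S\subset P$ with finite complement which, if $n\geq3$, satisfies $(*_m)$ for all $m\in P$.
\end{enumerate}
The monoid in $(iv)$ is unique. For arbitrary weights we still have $(iv)\Rightarrow(iii)\Leftrightarrow(ii)\Rightarrow(i)$, and $(i)$ implies $(iv)$ with $(*_m)$ required only for $m\in P^\dagger$.
\end{theorem}

The implications between $(iii)$ and $(iv)$ do not use uncountability. We first examine the hypothesis.

\begin{lemma}\label{lem:dagger}
Let $n\geq3$. Then $P\setminus P^\dagger\subset\{1,\dots,d-2\}^n$. Moreover, $P^\dagger=P$ if there is a non-empty set $I\subsetneq\{1,\dots,n\}$ such that $\sum_{i\in I}a_i$ is congruent modulo $d$ to $0$ or to some $a_j$ with $j\notin I$. In particular, $P^\dagger=P$ if $a_i\equiv\pm a_j$ for some $i\neq j$.
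\end{lemma}

\begin{proof}
Let $m\in P$ with, say, $m_1\geq d-1$. Choose $0\leq c<d$ such that $b=(c,m_2,0,\dots,0)$ lies in $P$. Then $b$ and $m-b$ are boundary elements. This gives the first assertion.

For the second, put $b=\sum_{i\in I}\ep_i$ or $b=\sum_{i\in I}\ep_i-\ep_j$, according to the case. Then $b$ is a boundary element or a root. Given $m\in P$, let $k=\min_{i\in I}m_i$. The element $m-kb$ is a boundary element, and adding $b$ to it $k$ times leads to $m$ without leaving $P$.
\end{proof}

We next interpret $(*_m)$. For $u\in\KK^n$ put $\theta_u=\sum_iu_i\theta_i$. The derivation $x^m\theta_u$ has divergence $\langle u,m+\one\rangle x^m$ and sends $x^s$ to $\langle u,s\rangle x^{s+m}$. Let
$$H_m=\{u\in\KK^n\mid\langle u,m+\one\rangle=0\}\quad\text{and}\quad D_m=\{x^m\theta_u\mid u\in H_m\}.$$
Then $(*_m)$ holds if and only if $D_m$ preserves $\KK[S]$.

\begin{lemma}\label{lem:sufficient}
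A root-stable submonoid of $P$ is full if and only if its complement is finite. If $S$ is admissible, and either $n=2$ or $(*_m)$ holds for all $m\in P$, then $X_S$ is a twin of $X$.
\end{lemma}

\begin{proof}
A submonoid with finite complement is clearly full. Let $S$ be full and root-stable. Its conductor locus misses the open $T$-orbit and is stable under root subgroups. A point with $x_j\neq0$ can be moved into the open orbit by root subgroups of the form $x_i\mapsto x_i+tx_j^{c}$. So the conductor locus is contained in the origin, and $P\setminus S$ is finite.

For $n=2$ the second assertion follows from Lemma~\ref{lem:generators}. For $n\geq3$, that lemma reduces us to the paths \eqref{eq:scaling}. Their Jacobian determinant is $1$, so the associated derivations $\xi_a$ of Lemma~\ref{lem:path} are graded and have divergence zero. Such a derivation is a linear combination of the $\partial_\alpha$ and of elements of the spaces $D_m$, $m\in P$. It therefore preserves $\KK[S]$, and Lemma~\ref{lem:path} applies.
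\end{proof}

\subsection{A family of automorphisms}\label{sec:family}

Assume that $n\geq3$. To prove that $(*_m)$ is necessary, we need automorphisms other than those coming from roots. Fix $m\in P$ and three distinct indices, which we number $1,2,3$, such that $m_1=0$ and $m_2,m_3>0$. Write $x=x_1$, $y=x_2$, $z=(x_3,\dots,x_n)$ and $e=m_2$. The multi-index notation $x^m$ keeps its meaning.

Choose $0\leq c<d$ such that $\beta=\ep_1-\ep_2+c\ep_3$ lies in $M$. Then $\beta$ is a root, and
$$x^m=py^e\quad\text{and}\quad x^\beta=qx/y,$$
where $p$ is a monomial in $z$ divisible by $x_3$, and $q=x_3^c$. In particular, $q$ divides $p^d$.

Let $f(y)=y+tpy^{e+1}$. Its compositional inverse is a series $\sum_{j\geq0}g_j(tp)^jy^{je+1}$, with $g_0=1$ and $g_1=-1$. Let $g(y)$ be the sum of the terms with $j<d$. Then $f(g(y))\equiv g(f(y))\equiv y$ modulo $p^d$, hence modulo $q$. We can therefore define a $\KK[t,z]$-endomorphism of $R[t]$ by
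$$\varphi_t(y)=f(y)+qx,\qquad \varphi_t(x)=\frac{g(f(y)+qx)-y}{q}.$$
It is an automorphism, with inverse
$$\varphi_t^{-1}(y)=g(y)-qx,\qquad \varphi_t^{-1}(x)=\frac{y-f(g(y)-qx)}{q}.$$
Automorphisms of this shape are classical, see Russell \cite{Rus} and Edo and V\'en\'ereau \cite{EV}. For $t\in\KK$, the quotients $\varphi_t(x)/x$ and $\varphi_t(y)/y$ are Laurent polynomials in $x^m$ and $x^\beta$. Hence $\varphi_t$ is graded, and the induced automorphism of $X$ commutes with
$$T'=\{\lambda\in T\mid\lambda(m)=\lambda(\beta)=1\}.$$

\begin{proposition}\label{prop:necessary}
Let $S\subset P$ be a root-stable submonoid. Suppose that $\KK[S]$ is preserved by $\varphi_t$ for all $t\in\KK$ and all choices of $m$ and of the three indices. Then $(*_m)$ holds for all $m\in P^\dagger$.
\end{proposition}

\begin{proof}
Let $Q$ be the set of $m\in P$ such that $D_m$ preserves $\KK[S]$. It contains $0$. We will use the formula
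\begin{equation}\label{eq:bracket}
[x^m\theta_u,x^{m'}\theta_{u'}]=x^{m+m'}\theta_{u''},\qquad u''=\langle u,m'\rangle u'-\langle u',m\rangle u.
\end{equation}

\emph{Step 1: $Q$ contains the boundary elements with at least two non-zero coordinates.} In the above notation $\varphi_0=\exp(\partial_\beta)$, so the path $\varphi_0^{-1}\varphi_t$ preserves $\KK[S]$. Its velocity is
$$p(y-qx)^{e+1}\partial_y+p\,\frac{(y-qx)^{e+1}-y^{e+1}}{q}\,\partial_x.$$
The homogeneous components of this derivation have degrees $m+j\beta$, and each preserves $\KK[S]$. The component of degree $m$ is $x^m(\theta_2-(m_2+1)\theta_1)$. Varying the indices, we obtain $x^m\theta_u$ for every $u=\ep_j-(m_j+1)\ep_i$ with $m_i=0<m_j$. These vectors span $H_m$, since a vector orthogonal to all of them is a multiple of $m+\one$.

\emph{Step 2: $Q$ is root-stable.} Let $m\in Q$ and $\alpha\in\RT_i$, with $m_i>0$. The bracket with $\partial_\alpha$ maps $D_m$ to $D_{m+\alpha}$, since divergence-free derivations form a Lie algebra. By \eqref{eq:bracket}, this map is $u\mapsto m_iu-\langle u,\alpha\rangle\ep_i$. It is injective because $\ep_i\notin H_m$. Both spaces have dimension $n-1$, so $m+\alpha\in Q$.

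\emph{Step 3: $Q$ contains all boundary elements.} It remains to treat $m=m_j\ep_j$, where $m_j$ is a positive multiple of $d$. Choose $i\neq j$ and a root $\alpha=k\ep_j-\ep_i$ with $0<k<d$. As $n\geq3$, Step~1 applies to $m-\alpha$. Then Step~2 gives $m\in Q$.

\emph{Step 4: if $m,m'\in Q$ and $m+\one$, $m'+\one$ are not proportional, then $m+m'\in Q$.} Put $v=m+m'+\one$. For $u\in H_m$ and $u'\in H_{m'}$ we have $u''=\langle u,v\rangle u'-\langle u',v\rangle u$, the contraction of $u\wedge u'$ with $v$. Since $H_m$ and $H_{m'}$ are distinct hyperplanes, these bivectors span $\bigwedge^2\KK^n$. Their contractions thus span $v^\perp=H_{m+m'}$.

\emph{Step 5: $Q$ contains every sum $m=b_1+\dots+b_k$ of boundary elements.} We use induction on $k$, and take $k\geq2$. We may assume that $b_1\neq b_2$, since otherwise $b_1+b_2$ is a boundary element. The vectors $b_1+\one$ and $b_2+\one$ both have smallest coordinate $1$, so they are not proportional. Hence one of them, say $b_1+\one$, is not proportional to $m+2\cdot\one$. It is then not proportional to $m-b_1+\one$, and Step~4 applies to $b_1$ and $m-b_1$.

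Steps 2 and 5 give $P^\dagger\subset Q$.
\end{proof}

\subsection{Recovering the family from the abstract group}

We keep the notation of Section~\ref{sec:family} and assume that $\KK$ is uncountable. Let $\Phi\colon\Aut(X)\to\Aut(X_S)\subset\Aut(X)$ be as in Theorem~\ref{thm:quoted}. No continuity of $\Phi$ is assumed, so we have to characterize $\varphi_t$ by relations.

Let $\Delta\subset\Aut(X)$ be the group induced by the graded automorphisms of $R$ of the form $(x,y,z)\mapsto(x+h_1(y,z),\,y+h_2(z),\,z)$. The next lemma is an analogue of a result of Kraft and Stampfli on affine space \cite{KS}.

\begin{lemma}\label{lem:triangular}
After composing $\Phi$ with conjugation by an element of $T$, we may assume that $\Phi$ is the identity on $\Delta$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a root, and write $\Phi(\exp\partial_\alpha)=\exp\partial$ with $\partial$ locally nilpotent. If $\lambda\in T$ and $\lambda(\alpha)=2$, then conjugation by $\lambda$ squares $\exp\partial_\alpha$, so $\lambda\partial\lambda^{-1}=2\partial$. The degree $\gamma$ of any homogeneous component of $\partial$ thus satisfies $\lambda(\gamma)=2$ for all such $\lambda$. This forces $\gamma\in\ZZ\alpha$, and then $\gamma=\alpha$. By \cite[Theorem~3.11]{DL}, a homogeneous locally nilpotent derivation of degree $\alpha$ is a multiple of $\partial_\alpha$. So $\partial=c_\alpha\partial_\alpha$ with $c_\alpha\in\KK^*$. Conjugating by $T$, we get $\Phi(\exp(s\partial_\alpha))=\exp(c_\alpha s\partial_\alpha)$ for all $s\in\KK$.

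Put $\RT_1^0=\{\gamma\in\RT_1\mid\gamma_2=0\}$ and $\RT_2^0=\{\alpha\in\RT_2\mid\alpha_1=0\}$. The group $\Delta$ is generated by the root subgroups with roots in $\RT_1\cup\RT_2^0$. So it suffices to find $\lambda\in T$ with $c_\gamma=\lambda(\gamma)$ for these roots. Since $a_3$ is prime to $d$, the set $\RT_1$ has elements with any prescribed value $\gamma_2\geq0$, and symmetrically for $\RT_2$. For $\alpha\in\RT_2^0$ and $\gamma\in\RT_1$, the binomial formula gives
$$\exp(\partial_\alpha)\exp(\partial_\gamma)\exp(-\partial_\alpha)=\prod_{j=0}^{\gamma_2}\exp\left(\tbinom{\gamma_2}{j}\partial_{\gamma+j\alpha}\right),$$
where the factors on the right commute. Applying $\Phi$ and comparing coefficients, we find
\begin{equation}\label{eq:constants}
c_{\gamma+j\alpha}=c_\gamma c_\alpha^{\,j}\qquad(0\leq j\leq\gamma_2).
\end{equation}

Let $M_0=\{v\in M\mid v_1=v_2=0\}$. This group is generated by $P_0=P\cap M_0$. Fix $\gamma\in\RT_1$ with $\gamma_2=1$. For $v\in P_0$ and $\alpha\in\RT_2^0$, equation \eqref{eq:constants} gives
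$$\frac{c_{\alpha+v}}{c_\alpha}=\frac{c_{\alpha+\gamma+v}}{c_{\alpha+\gamma}}=\frac{c_{\gamma+v}}{c_\gamma}.$$
So this ratio $\lambda(v)$ is independent of $\alpha$. It is therefore multiplicative in $v$ and extends to a character $\lambda$ of $M_0$. We have $c_{\alpha'}/c_\alpha=\lambda(\alpha'-\alpha)$ for all $\alpha,\alpha'\in\RT_2^0$. Exchanging the first two indices, we get a character of $M_0$ with the same property for $\RT_1^0$. It equals $\lambda$ by the middle term above, since $\alpha+\gamma\in\RT_1^0$.

For $\alpha\in\RT_2^0$ and $\gamma'\in\RT_1^0$ we have $M=M_0\oplus\ZZ\alpha\oplus\ZZ\gamma'$. Thus $\lambda$ extends to a character of $M$ that agrees with the constants on $\RT_1^0\cup\RT_2^0$. By \eqref{eq:constants} with $j=\gamma_2$, it agrees with them on all of $\RT_1$.
\end{proof}

\begin{proposition}\label{prop:recover}
For every $t\in\KK$, the automorphism $\varphi_t$ belongs to $\Aut(X_S)$.
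\end{proposition}

\begin{proof}
Normalize $\Phi$ as in Lemma~\ref{lem:triangular}. This changes neither its image nor its restriction to $T$. Write $\varphi=\varphi_t$ and $\psi=\varphi^{-1}\Phi(\varphi)\in\Aut(X)$. We will show that $\psi=\id$.

The formulas for $\varphi^{\pm1}$ give
$$\varphi\,\partial_x\,\varphi^{-1}=f'(y)\partial_x-q\partial_y\qquad\text{and}\qquad \delta:=\varphi^{-1}\partial_x\,\varphi=g'(y)\partial_x+q\partial_y.$$
Let $\mu$ be a monomial in $z$ with the same degree in $K$ as $x$. Let $u$ be $\exp(s\mu\partial_x)$ or $\exp(s\mu\delta)$, with $s\in\KK$. Then both $u$ and $\varphi u\varphi^{-1}$ lie in $\Delta$. Applying $\Phi$ gives $\Phi(\varphi)u\Phi(\varphi)^{-1}=\varphi u\varphi^{-1}$, so $\psi$ commutes with $u$. Hence $\psi$ commutes with the derivations $\mu\partial_x$ and $\mu\delta$ of the function field $\KK(X)$. It follows that $\psi$ fixes the ratio of any two such monomials $\mu$. So it fixes every element of the fraction field $L$ of $\KK[M_0]$.

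Put $w=g(y)-qx$, $\bar y=y/(\mu q)$ and $\bar w=w/(\mu q)$. Then $\KK(X)=L(x/\mu,\bar y)=L(\bar y,\bar w)$, and in the last coordinates
$$\mu\delta=\partial/\partial\bar y\qquad\text{and}\qquad\mu\partial_x=-\partial/\partial\bar w.$$
Let $v$ be $\bar y$ or $\bar w$. Both derivations annihilate $b=\psi(v)-v$, so $b\in L$. It remains to prove that $b=0$.

Put $\nu=p(\mu q)^e\in L$. The function $h=\nu v^e$ equals $py^e$ or $pw^e$. It is regular on $X$, vanishes at the origin and is $T'$-invariant. Now $v$ is a $T'$-semi-invariant. Moreover $\psi$ commutes with $T'$, because $\varphi$ does and $\Phi$ is the identity on $T$. So $b$ is zero or a semi-invariant of the same weight as $v$, and $\nu b^e\in L$ is $T'$-invariant. The first two coordinates show that $M_0\cap(\ZZ m+\ZZ\beta)=0$. Hence $L^{T'}=\KK$, and $\nu b^e$ is a constant.

Setting $x=y=0$ in the polynomial $\psi(h)=\nu(v+b)^e$ yields this constant. But $\psi$ fixes the origin, which is the only singular point of $X$, so $\psi(h)$ vanishes there. Therefore $\nu b^e=0$, and $b=0$.
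\end{proof}

All the ingredients are now in place.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:sufficient} gives $(iv)\Rightarrow(iii)$, and Remark~\ref{rem:distinct} then gives the uniqueness of $S$. Theorem~\ref{thm:toric} gives $(iii)\Leftrightarrow(ii)$, and $(ii)\Rightarrow(i)$ is trivial.

Assume $(i)$, and take $S$ and $\Phi$ from Theorem~\ref{thm:quoted}. The monoid $S$ is admissible by Theorem~\ref{thm:toric}, and its complement is finite by Lemma~\ref{lem:sufficient}. This settles the case $n=2$. If $n\geq3$, Proposition~\ref{prop:recover} applies to every choice of $m$ and of the three indices. By Proposition~\ref{prop:necessary}, condition $(*_m)$ holds for all $m\in P^\dagger$. If $P^\dagger=P$, this is $(iv)$.

If we start from $(iii)$ instead, then $S$ is admissible and all the $\varphi_t$ preserve $\KK[S]$ by definition of a twin. So Theorem~\ref{thm:quoted} is not needed in that case.
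\end{proof}

Our last example shows that the difference between $n=2$ and $n\geq3$ in Theorem~\ref{thm:main} is real.

\begin{example}\label{ex:counter}
Let $d=4^{n-1}+1$, $a_1=1$, $a_2=-1$ and $a_i=4^{i-2}$ for $3\leq i\leq n$. Write $\|m\|=m_1+\dots+m_n$. We claim that every root $\alpha$ has $\|\alpha\|\geq3$. Otherwise $\sum_i|\alpha_i|\leq4$, so $|\sum_ia_i\alpha_i|<d$ and hence $\sum_ia_i\alpha_i=0$. If the largest index $i$ with $\alpha_i\neq0$ were at least $3$, its term would have absolute value at least $4^{i-2}$, while the others would contribute at most $3\cdot4^{i-3}$. So $\alpha$ is a multiple of $\ep_1+\ep_2$, which is impossible for a root. It follows that
$$S=\big\{m\in P\ \big|\ \|m\|\in\{0,d\}\text{ or }\|m\|\geq d+3\big\}$$
is admissible. It violates $(*_m)$ for $m=\ep_1+\ep_2$, as we see by taking $s=d\ep_1$.

For $n=2$, the surface $X_S$ is nevertheless a twin of $X$. For $n\geq3$ we have $P^\dagger=P$ by Lemma~\ref{lem:dagger}. By Theorem~\ref{thm:main} and Remark~\ref{rem:distinct}, the groups $\Aut(X_S)$ and $\Aut(X)$ are then not even abstractly isomorphic. In particular, for this normal toric variety, $W$, $T$ and all root subgroups lie in the proper closed subgroup $\Aut(X_S)$ of $\Aut(X)$. Selin \cite{Sel} found a related failure of generation on a non-normal toric surface.

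Stability under $W$ cannot be omitted either. For $n=2$, the monoid $\{0,5\ep_1\}\cup\{m\in P\mid\|m\|\geq8\}$ is root-stable but not $W$-stable. So even among surfaces, having the same roots does not imply having isomorphic automorphism groups.
\end{example}

\end{document}
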